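\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{MThm}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{The degree in which Hilbert stability stabilizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit degrees from which on the Hilbert stability of a
subscheme of $\P^N$ is constant and is governed by its Chow point. For Chow
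stable smooth curves of degree $d$, the worst case is $d^{N+O(1)}$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\P^N$ be a closed subscheme over $\C$ of dimension $n$,
$1\le n<N$, and degree $d$. Let $I_X\subset S=\C[x_0,\dots,x_N]$ be its
saturated ideal, $P$ its Hilbert polynomial, and $\rho$ the Gotzmann number
of $P$. For every $m\ge\rho$, the quotient
$$
S_m\longrightarrow (S/I_X)_m
$$
has dimension $P(m)$. It defines a point of a Grassmannian, and these points
embed the Hilbert scheme. One calls $X$ \emph{$m$-Hilbert (semi/poly)stable}
if this point is (semi/poly)stable for $\SL_{N+1}$ in the Pl\"ucker
embedding, and \emph{Chow (semi)stable} if the Chow form of the
$n$-dimensional cycle of $X$ is (semi)stable. \emph{Unstable} means not
semistable.

Two facts underlie the use of these notions in moduli theory. For large $m$,
the $m$-Hilbert (semi)stable locus does not depend on $m$. And for large $m$,
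Chow stable schemes are $m$-Hilbert stable, while Chow unstable schemes are
$m$-Hilbert unstable. We refer to \cite{Mum}, \cite{HH} and the survey
\cite{Mor}. The usual proofs rest on noetherian arguments or on the
finiteness of the number of GIT chambers (\cite{DH}, \cite{Th}). They leave
open how large $m$ has to be.

The Hilbert--Mumford index of a single one parameter subgroup can be computed
for all $m$ from finitely many degrees. This goes back to Bayer and Morrison
\cite{BM} and was made effective for curves by Hassett, Hyeon, and Lee
\cite{HHL}. For special curves with many automorphisms, stability in a given
degree has been decided by Morrison and Swinarski \cite{MS} and by Alper,
Fedorchuk, and Smyth \cite{AFS}. The latter also show that bielliptic
canonical curves stay unstable up to a degree which is linear in the genus.
In view of these results one might hope that $\rho$, or some fixed polynomial
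in $\rho$ and $N$, is always large enough. To our knowledge, neither a
counterexample nor an explicit bound for general Hilbert schemes has been
given. We provide both.

\begin{MThm}
{\rm i)} Whether $X$ is $m$-Hilbert (semi/poly)stable does not depend on $m$
in the range
$$
m\ \ge\ m_0:=(N+1)(2n+6)^{n+2}\rho^{N+n+1}.
$$
{\rm ii)} If $X$ is Chow stable (resp.\ Chow unstable), then it is
$m$-Hilbert stable (resp.\ $m$-Hilbert unstable) for all
$$
m\ >\ m_1:=n(n+1)(N+1)(2\rho+4d^2)\bigl((n+1)d\bigr)^{N-1}.
$$
{\rm iii)} For all integers $N\ge4$ and $k\ge 2N$, there is a Chow stable
smooth rational curve in $\P^N$ of degree $d\le 50(N+1)^4k$ which is
$m$-Hilbert unstable for $\rho\le m\le k^{N-1}$.

\noindent
{\rm iv)} For the same $N$ and $k$, there are Chow stable one-dimensional
subschemes of $\P^N$ of degree $d\le 50(N+1)^4k$, with arbitrarily large
$\rho\ge d^2$, which are $m$-Hilbert unstable for
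$\rho\le m<\rho k^{N-1}/(16(N+1))$.
\end{MThm}

By iv), the bound $m_1$ is optimal for $n=1$ and $\rho\gg d^2$, up to a factor
depending only on $N$. For an integral curve one has $\rho\le d^2$, so
$m_1\le 3(N+1)(2d)^{N+1}$. Hence, for fixed $N\ge 4$ and large $d$, the last
degree in which some Chow stable smooth connected curve of degree at most $d$
is Hilbert unstable lies between constant multiples of $d^{N-1}$ and
$d^{N+1}$. Taking $k=2N$ in iii) gives smooth curves of degree $O(N^5)$ which
are unstable up to degree $(2N)^{N-1}$ and stable in all large degrees. So no
polynomial in $\rho$ and $N$ can replace $m_0$ or $m_1$. We do not determine
the exact exponent for smooth curves, and we do not claim that $m_0$ is optimal
for strictly Chow semistable schemes.

Parts i) and ii) come from counting standard monomials and from a determinant
estimate for the rays of the relevant fans. The main work lies in the
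examples. We build a curve whose Chow polytope has a facet with normal vector
$(0,1,k,k^2,\dots)$ and place the barycentre just inside this facet.
Geometric progressions of weights are a known source of exponentially small
margins for matrices and tensors, see Alon and V\~u \cite{AV} and Franks and
Reichenbach \cite{FR}. Here they are realized by the ramification of a linear
series on $\P^1$. The ramification points also give the Hilbert weight a large
destabilizing term of lower order. Finally, as in \cite{MS} and \cite{AFS}, a
multiplicity free group of automorphisms reduces the verification of
stability to one maximal torus.

\section{Preliminaries}

\subsection{Hilbert weights}
\label{Weights}

The Gotzmann number is defined by the unique expansion
$$
P(m)=\sum_{j=1}^{\rho}\binom{m+a_j-j+1}{a_j},\qquad
n=a_1\ge\dots\ge a_\rho\ge0 .
$$
Exactly $d$ of the $a_j$ equal $n$, so $\rho\ge d$. For $P(m)=dm+1-g$ one has
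$\rho=\binom d2+1-g$. Put
$$
B_m:=\binom{m+n}{n},\qquad E_m:=\binom{m+n-1}{n-1}=\frac{n}{m+n}B_m.
$$
The expansion shows that
\begin{equation}
\label{Pbound}
P(m)\ \le\ dB_m+(\rho-d)E_m\qquad\text{for } m\ge\rho .
\end{equation}

\begin{Thm}[Gotzmann \cite{Go}]
\label{Gotz}
The saturated ideal $I$ of any subscheme of $\P^N$ with Hilbert polynomial $P$
is $\rho$-regular. In particular, $\dim (S/I)_m=P(m)$ for $m\ge\rho$, and
$I_{\ge\rho}$ is generated in degree $\rho$ and has a linear resolution.
\end{Thm}

Fix coordinates $x_0,\dots,x_N$. For $w\in\R^{N+1}$, let $\bar w$ be the mean
of the entries of $w$ and $\|w\|:=\max w_i-\min w_i$. We write $|a|$ for the
sum of the entries of a vector $a\ge 0$, and $\one:=(1,\dots,1)$. The monomial
$x^a$ has weight $\langle w,a\rangle$. For $m\ge\rho$, let $W_m(w)$ be the
least total weight of a monomial basis of $(S/I_X)_m$, and set
$$
\mu_m(w):=mP(m)\bar w-W_m(w).
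$$
The function $W_m$ is continuous and concave, and $\mu_m$ is invariant under
adding multiples of $\one$. By the Hilbert--Mumford criterion, $X$ is
$m$-Hilbert semistable (resp.\ stable) if and only if $\mu_m(w)\ge0$
(resp.\ $>0$) for all coordinates and all non-constant $w$ (see \cite{BM},
\cite{Mor}).

For $w\ge0$, let $F_s\subset(S/I_X)_m$ be the span of the monomials of weight
at most $s$. A basis of least weight is found greedily, whence
\begin{equation}
\label{Integral}
W_m(w)=\int_0^{m\max w_i}\codim F_s\,ds .
\end{equation}

\subsection{Chambers}

For $D\ge1$, let $\A(D)$ be the arrangement in $\R^{N+1}/\R\one$ of the
hyperplanes $\langle w,a-b\rangle=0$, where $a\ne b\in\N^{N+1}$ and
$|a|=|b|=D$. It contains the hyperplanes $w_i=w_j$. Therefore each closed
chamber is spanned by its extremal rays, which we call the \emph{rays} of
$\A(D)$. Let $\eps_0,\dots,\eps_N$ be the standard basis of $\R^{N+1}$.

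\begin{Lem}
\label{Rays}
Every ray of $\A(D)$ is spanned by an integral vector $w$ with
$\|w\|\le D^{N-1}$.
\end{Lem}

\begin{proof}
The line through the ray is orthogonal to $N-1$ independent vectors
$u_1,\dots,u_{N-1}$ of the root lattice $A_N$. Each $u_l$ is a sum of at most
$D$ roots $\eps_i-\eps_j$. Take determinants with respect to a basis of $A_N$.
The form $u\mapsto\det(u_1,\dots,u_{N-1},u)$ is given by an integral vector
$w$, and $\pm w$ spans the ray. The determinant of $N$ roots is $0$ or
$\pm1$. So multilinearity gives $|w_i-w_j|\le D^{N-1}$.
\end{proof}

The next lemma is essentially contained in \cite{BM}.

\begin{Lem}
\label{Linear}
For each closed chamber $\sigma$ of $\A(\rho)$, there is a monomial ideal $J$
such that, for all $w\in\sigma$ and $m\ge\rho$, the monomials of degree $m$
outside $J$ form a basis of $(S/I_X)_m$ of least weight. In particular, $\mu_m$
is linear on $\sigma$. For fixed $w$, it is a polynomial in $m\ge\rho$.
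\end{Lem}

\begin{proof}
Let $w\in\sigma$ have entries which are linearly independent over $\mathbb Q$.
Let $J$ be spanned by the terms of highest weight of the homogeneous elements
of $(I_X)_{\ge\rho}$. In each degree $m\ge\rho$, the monomials outside $J$ form
a basis of least weight. By Theorem~\ref{Gotz}, $J$ and its saturation have the
same dimension in these degrees. Hence $J$ is generated in degree $\rho$ and
has a linear resolution. Now $J_\rho$ depends only on the way $w$ orders the
monomials of degree $\rho$. So $J$ depends only on $\sigma$, and the first
assertion extends to all $w\in\sigma$ by continuity.

The multigraded minimal resolution of $J$ has length at most $N$. Thus it
consists of modules $S(-b)$ with $|b|\le\rho+N$. The total weight of
$S(-b)_m$ is
$$
\binom{m-|b|+N}{N}\bigl(\langle w,b\rangle+(m-|b|)\bar w\bigr),
$$
and this polynomial expression is valid for $m\ge|b|-N$. This proves the last
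assertion.
\end{proof}

\subsection{Chow weights}

\begin{Lem}
\label{Error}
The limit $c(w):=\lim_{m\to\infty}W_m(w)/(mB_m)$ exists. It is the minimum of
finitely many linear forms $\langle w,\chi\rangle/(n+1)$ with
$\chi\in\N^{N+1}$ and $|\chi|=(n+1)d$. Set $\mu_\infty(w):=d\bar w-c(w)$. Then
$$
\left|\frac{\mu_m(w)}{mB_m}-\mu_\infty(w)\right|\ \le\
\frac{n(2\rho+4d^2)}{m}\,\|w\|\qquad\text{for all } m\ge\rho .
$$
\end{Lem}

\begin{proof}
For the limit and the estimate, we may assume $0\le w_i\le1$ and $\|w\|=1$.
Take $J$ as in Lemma~\ref{Linear}, and let $\mathcal S\subset\N^{N+1}$ be the
set of exponents of the monomials outside $J$. Consider the \emph{cones}
$u+\N^\Sigma$ contained in $\mathcal S$, where $\Sigma\subset\{0,\dots,N\}$ has
$n+1$ elements and $u$ is supported outside $\Sigma$. For fixed $\Sigma$, their
number is the multiplicity of $J$ along the corresponding coordinate subspace.
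So there are $d$ cones in all.

Put $\kappa:=\binom d2$. For fixed $\Sigma$, the monomials $x^u$ which occur
are closed under taking divisors. Hence the sum of $|u|$ over all cones is at
most $\kappa$, and each $|u|$ is less than $d$. Two different cones share at
most $E_m$ elements of degree $m$.

Let $w_\Sigma$ be the mean of the $w_i$, $i\in\Sigma$. On exponents of degree
$m$, the function $f(a):=\langle w,a\rangle/m$ takes values in $[0,1]$. The
cone $u+\N^\Sigma$ has between $B_m-|u|E_m$ and $B_m$ elements of degree $m$.
The mean of $f$ over them differs from $w_\Sigma$ by at most $|u|/m$. Since
$B_m/m\le2E_m$, the sum of $f$ over them differs from $B_mw_\Sigma$ by at most
$3|u|E_m$.

The union of the cones has at least $dB_m-2\kappa E_m$ elements of degree $m$.
By \eqref{Pbound}, at most $(\rho+2\kappa)E_m$ elements of $\mathcal S$ of
degree $m$ lie outside this union, and $|P(m)-dB_m|\le(\rho+2\kappa)E_m$.
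Adding up the errors from the cones, their overlaps, and the remaining
elements, we get
$$
\Bigl|\frac{W_m(w)}m-B_m\sum_{\text{cones}}w_\Sigma\Bigr|\ \le\
(\rho+6\kappa)E_m .
$$
Therefore $c(w)=\sum w_\Sigma$, and
$|\mu_m(w)/m-B_m\mu_\infty(w)|\le(2\rho+8\kappa)E_m$. This implies the
estimate. On each chamber, $c$ is a linear form of the stated kind. Being a
limit of concave functions, it is the minimum of these forms.
\end{proof}

Up to the factor $n+1$, the function $\mu_\infty$ is the Hilbert--Mumford index
of the Chow form (\cite{Mum}, Proposition~2.11, and \cite{KSZ}). So $X$ is Chow
semistable (resp.\ stable) if and only if $\mu_\infty(w)\ge0$ (resp.\ $>0$) for
all coordinates and all non-constant $w$.

\begin{Rem}
\label{Polytope}
Let $\Delta$ be the convex hull of the points $\chi/(n+1)$, i.e., the rescaled
Chow polytope of \cite{KSZ}. It consists of all $q$ with
$\langle w,q\rangle\ge c(w)$ for every $w$, and its points satisfy $q\ge0$ and
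$|q|=d$. The function $\mu_\infty$ is positive on all non-constant $w$ exactly
when
$$
\beta:=\frac{d}{N+1}\one
$$
is an interior point of $\Delta$ in the hyperplane $\sum q_i=d$.
\end{Rem}

\begin{Thm}[Luna \cite{Lu}, see also \cite{Ke}]
\label{Luna}
Let $v$ be a vector in a representation of a reductive group $G$, and let
$H\subset G$ be a reductive subgroup fixing $v$. If the orbit of $v$ under the
centralizer of $H$ is closed, then $G\cdot v$ is closed.
\end{Thm}

\subsection{Newton polygons of curves}

Let $X$ be an integral curve which lies in no hyperplane, and let $\widetilde X$
be its normalization. Assume $\min w_i=0$. For $t\in\widetilde X$, let
$G_t\colon[0,\infty)\to[0,\infty)$ be the function whose graph is the lower
boundary of the convex hull of
$$
\bigcup_{i=0}^N\bigl((\ord_tx_i,w_i)+\R_{\ge0}^2\bigr).
$$
It is convex, non-increasing, and piecewise linear with breaks at integers.
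It has compact support, and it is zero for almost all $t$.

\begin{Prop}[Mumford]
\label{Area}
$c(w)=\sum_{t\in\widetilde X}\int_0^\infty G_t(\nu)\,d\nu$.
\end{Prop}

\begin{proof}
By continuity and homogeneity, we may take $w$ integral. By \cite{Mum},
Theorem~2.9 and Proposition~2.11, $2c(w)$ is the multiplicity of the ideal
$(z^{w_i}x_i)_i$ on $\mathbb A^1\times X$. It may be computed on the
normalization (\cite{Mum}, \S2). At the point $(0,t)$, this ideal is monomial
in $z$ and a local parameter. So its multiplicity there is twice the area below
its Newton polygon.
\end{proof}

\begin{Lem}
\label{Lower}
If $X$ is a smooth rational curve, then, for $m\ge\rho$,
$$
W_m(w)\ \ge\ m^2c(w)+\frac m2\sum_{t\in X}G_t(0).
$$
\end{Lem}

\begin{proof}
We have $(S/I_X)_m=H^0(\P^1,\O(dm))$. A monomial of degree $m$ and of order
$\nu$ at $t$ has weight at least $mG_t(\nu/m)$. Hence the sections in $F_s$
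vanish at $t$ to order at least
$$
n_t(s):=\#\{\nu\in\N\mid mG_t(\nu/m)>s\}.
$$
For $s\ge0$ we have $F_s\ne0$. So $\sum_t n_t(s)\le dm$, and these conditions
are independent on $\P^1$. By \eqref{Integral},
$$
W_m(w)\ \ge\ \sum_t\sum_{\nu\ge0}mG_t(\nu/m).
$$
The trapezoid rule is exact for the inner sum, which therefore equals
$m^2\int G_t+mG_t(0)/2$. Now apply Proposition~\ref{Area}.
\end{proof}

\section{Proof of the Theorem}

\subsection{The upper bounds}

We start with i). Fix coordinates, and let $w$ span a ray of $\A(\rho)$ as in
Lemma~\ref{Rays}. For $m\ge\rho$, the function $F(m):=(N+1)\mu_m(w)$ is an
integer valued polynomial with $|F(m)|\le(N+1)\rho^{N-1}mP(m)$. So its degree
is at most $n+1$. For $\rho\le m\le\rho+n+1$, we have $m+1\le(n+3)\rho$ and
$P(m)\le\rho(m+1)^n$. Thus, in Newton's formula
$$
F(\rho+s)=\sum_{j=0}^{n+1}b_j\binom sj ,
$$
the $b_j$ are integers with
$$
|b_j|\ \le\ H:=(N+1)(2n+6)^{n+1}\rho^{N+n+1}.
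$$
For $s\ge(n+1)(H+2)$ and $1\le j\le n+1$, one has
$\binom s{j-1}\le\binom sj/(H+1)$. So either $F=0$, or the last non-zero term
exceeds the sum of all the others in absolute value. Since
$\rho+(n+1)(H+2)\le(2n+6)H=m_0$, the sign of $\mu_m(w)$ is constant for
$m\ge m_0$.

As $\mu_m$ is linear on the chambers, these signs, taken in all coordinates,
decide semistability and stability. If $X$ is semistable, they also determine
the set of $w$ with $\mu_m(w)=0$. A semistable point is polystable if and only
if its limit under every one parameter subgroup of index zero lies in its
orbit. The limits may be taken in the Hilbert scheme, so they do not depend on
$m$. This proves i).

For ii), put $D:=(n+1)d$ and $\gamma:=1/((N+1)(n+1)D^{N-1})$. By
Lemma~\ref{Error}, $\mu_\infty$ is linear on the chambers of $\A(D)$, and
$(N+1)(n+1)\mu_\infty$ is integral on integral vectors. Hence, on each ray of
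$\A(D)$, either $\mu_\infty=0$ or $|\mu_\infty(w)|\ge\gamma\|w\|$.

If $X$ is Chow unstable, then $\mu_\infty(w)\le-\gamma\|w\|$ on some ray in
suitable coordinates. If $X$ is Chow stable, then
$\mu_\infty(w)\ge\gamma\|w\|$ on all rays, and hence everywhere, because
$\|\cdot\|$ is subadditive. For $m>m_1$ and non-constant $w$, the error in
Lemma~\ref{Error} is less than $\gamma\|w\|$. This proves ii).\qed

\subsection{The lower bounds}

From now on, $N\ge4$, $k\ge2N$, and $M:=N+1$. For $h\in\{N-1,N\}$, define
$\la\in\Z^{N+1}$ by
$$
\la_0=0,\qquad \la_j=k^{j-1}\quad(1\le j\le h),\qquad\la_N=\la_h .
$$
Both remaining parts follow from the next result, which is proved in
Section~\ref{Constr}.

\begin{Prop}
\label{Curve}
There is an integral rational curve $X\subset\P^N$ of degree $d\le50M^4k$,
lying in no hyperplane, which is Chow stable and satisfies
$\mu_\infty(\la)\le M/2$. If $h=N-1$, then $X$ is smooth and has at least $4Mk$
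points on the line $x_0=\dots=x_{N-2}=0$.
\end{Prop}

To get iii), take $h=N-1$. At each of the points on the line,
$G_t(0)=k^{N-2}$. By Lemma~\ref{Lower},
$$
\frac{\mu_m(\la)}m\ \le\ m\mu_\infty(\la)+\bar\la-2Mk^{N-1}
\ \le\ \frac{mM}2+k^{N-2}-2Mk^{N-1}.
$$
The right hand side is negative for $m\le k^{N-1}$.

To get iv), take $h=N$ and an integer $K\ge104d^2$. Let $Z$ be the scheme with
ideal $(x_0^K,x_1,\dots,x_{N-1})$, and let $X'$ be the scheme with ideal
$I_X\cap I_Z$. It has the same cycle as $X$, so it is Chow stable. The scheme
$X\cap Z$ lies in a hyperplane section of $X$, so its length is at most $d$.
Hence $P_{X'}=P_X+K'$ with $K-d\le K'\le K$. Since $d\le\rho_X\le d^2$, the
Gotzmann number $\rho=\rho_X+K'$ of $X'$ lies between $K$ and $2K$.

Let $m\ge\rho$. The space $(S/I_{X'})_m$ has codimension at most $d$ in
$(S/I_X)_m\oplus(S/I_Z)_m$, and the inclusion respects the filtrations $F_s$.
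Thus \eqref{Integral} gives
$$
W^{X'}_m(\la)\ \ge\ W_m^X(\la)+W^Z_m(\la)-dm\la_N .
$$
Here $W_m^Z(\la)=\sum_{j=0}^{K-1}(m-j)\la_N\ge Km\la_N/2$. Moreover,
$\bar\la\le\la_N/4$, and Lemma~\ref{Error} shows
$\mu^X_m(\la)\le m^2M+12d^2m\la_N$. Altogether,
$$
\frac{\mu^{X'}_m(\la)}m\ \le\ mM-\Bigl(\frac K4-13d^2\Bigr)\la_N
\ \le\ mM-\frac{\rho k^{N-1}}{16},
$$
which proves iv).\qed

\subsection{Proof of Proposition~\ref{Curve}}
\label{Constr}

\subsubsection*{Step 1: The curves}
We use two kinds of vectors $e\in\N^{N+1}$. For $1\le i\le h$, let $L(i)$ have
the entries $e_l=1$ for $l<i$ and $e_l=0$ for $l\ge i$. For $1\le j<i\le h$ and
$1\le a\le k-1$, let $Q(i,j,a)$ have the entries
$$
e_l=a+1\quad(l<j),\qquad e_l=a\quad(j\le l<i),\qquad e_l=0\quad(l\ge i).
$$
Let $(e(p))_p$ be a finite list of such vectors which contains $L(1)$. It will
be chosen in Step~3. Pick distinct $\alpha_p\in\C^*$ and put
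$e_*:=\sum_pe_0(p)$. Define $\varphi\colon\P^1\to\P^N$ by
$$
x_l=t^lf_l(t^M),\qquad f_l(u)=g_l(u)\prod_p(u-\alpha_p)^{e_l(p)},
\qquad l=0,\dots,N,
$$
where the $g_l$ are general polynomials such that $\deg f_l=e_*$. Then $g_0$ is
constant and $\deg g_l\ge1$ for $l\ge 1$. The $g_l$ have pairwise disjoint sets
of zeros, which avoid $0$ and the $\alpha_p$.

The $x_l$ are linearly independent sections of $\O(d)$, $d:=Me_*+N$, without
common zeros. Their orders are $l$ at $0$, $N-l$ at $\infty$, and $e_l(p)$ at
the $M$ points with $t^M=\alpha_p$. We call the latter points \emph{special}.
The zeros of $x_0$ are $\infty$ and the special points. Let $U$ be the
complement of the special points in $\C^*$. At a point of $U$, at most one
coordinate vanishes.

The map $\varphi$ is immersive at $0$, and $0$ is the only preimage of
$(1:0:\dots:0)$. So $\varphi$ is birational onto a curve $X$ of degree $d$.

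Suppose $h=N-1$. We claim that $\varphi$ is then an embedding. It is immersive
at $\infty$, which is the only preimage of $(0:\dots:0:1)$. At the special
points, the function $x_N/x_{N-1}=t\,g_N(t^M)/g_{N-1}(t^M)$ has distinct values
and non-zero derivative. It remains to look at $U$.

If $\zeta^M=1$, then $x_l(\zeta t)=\zeta^lx_l(t)$. Two consecutive coordinates
are non-zero at $t\in U$, so $\varphi(\zeta t)\ne\varphi(t)$ for $\zeta\ne1$.
If $t,t'\in U$ and $t^M\ne t'^M$, the equality $\varphi(t)=\varphi(t')$ imposes
a non-trivial linear condition on each of $g_1,\dots,g_N$. The same holds for
the vanishing of the differential at $t\in U$. Since $N>2$, neither happens for
general $g_l$. This proves the claim.

\subsubsection*{Step 2: Points of the Chow polytope}
For $w$ near $\la$, the entry $w_0$ is the smallest one. At each zero $t$ of
$x_0$, the order of $x_0$ is the largest one. So Proposition~\ref{Area},
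applied to $w-w_0\one$, says that $c(w)$ is the sum, over these zeros, of the
integrals over $[0,\ord_tx_0]$ of the lower convex envelopes of the points
$(\ord_tx_l,w_l)$.

Let $e$ be the vector of orders at such a zero. Consider a polygonal path from
abscissa $0$ to abscissa $e_0$ whose vertices are some of the points
$(e_l,w_l)$. Its integral is a linear form $\langle w,q\rangle$ with $q\ge0$
and $|q|=e_0$, and it bounds the integral of the envelope from above. We call
$q$ \emph{admissible} for $e$ if equality holds at $w=\la$. Convex combinations
of such vectors are also called admissible.

Fix an admissible vector $r$ for the point $\infty$, so that $|r|=N$. If $q(p)$
is admissible for $e(p)$ for each $p$, then
\begin{equation}
\label{Face}
q:=r+M\sum_pq(p)\ \in\ \Delta\qquad\text{and}\qquad
\langle\la,q\rangle=c(\la).
\end{equation}
Indeed, $c(w)\le\langle w,q\rangle$ near $\la$, with equality at $\la$. Since
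$c$ is concave, the inequality holds for all $w$.

Put $\eta_j:=\eps_j$ for $0\le j<h$, and let $\eta_h$ be the mean of
$\eps_h,\dots,\eps_N$. Set
$$
\ell_j:=\frac{\eta_j+\eta_0}2,\quad
\delta_j:=\frac{\eta_j-\eta_0}2\quad(1\le j\le h),\qquad
v_j:=k\delta_j-\delta_{j+1}\quad(1\le j<h).
$$
If $h=N-1$, we also use $\omega:=\eps_N-\eps_{N-1}$. If $h=N$, all terms
involving $\omega$ are to be omitted. The $\delta_j$ and $\omega$ form a basis
of the hyperplane $\sum q_i=0$. So do the $v_j$, $\delta_h$, and $\omega$,
because
\begin{equation}
\label{Change}
\delta_j=\sum_{i=j}^{h-1}k^{j-i-1}v_i+k^{j-h}\delta_h .
\end{equation}
The following vectors are admissible.
\begin{itemize}
\item For $L(i)$: the vector $\ell_i$. For $L(h)$: also $\ell_h+s\omega$ with
$|s|\le1/4$.
\item For $Q(i,j,a)$: the vector $a(\eta_i+\eta_j)/2+\ell_j$. It comes from the
path through $(0,\la_i)$, $(a,\la_j)$, $(a+1,0)$, which is convex since
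$\la_i\ge k\la_j\ge(a+1)\la_j$.
\item For $Q(j+1,j,k-1)$: also the vector $k\ell_{j+1}$, since these three
points are then collinear. The two vectors differ by $v_j$.
\end{itemize}

\subsubsection*{Step 3: The list}
We define a multigraph with $N$ edges on the vertices $1,\dots,h$. For $h=N$,
it is the cycle $1,2,\dots,N,1$. For $h=N-1$, it is the union of the cycles
$1,h,1$ and $2,3,\dots,h,2$. The vertex $h$ has degree $2(M-h)$, and the others
have degree $2$. Hence $\sum_j\deg(j)\eta_j=2(\one-\eta_0)$.

A \emph{packet} is the following list. For each edge $\{j<i\}$, take
$Q(i,j,2N-2)$. For each vertex $j$, take $2\deg(j)-n_j$ copies of $L(j)$, where
$n_j$ is the number of edges with lower end $j$. So a packet contains
$Q(h,1,2N-2)$ and at least two copies of every $L(j)$. If $h=N-1$, it contains
eight copies of $L(h)$. The vectors $a(\eta_i+\eta_j)/2+\ell_j$ and $\ell_j$
attached to its members add up to
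$$
(2N-2)(\one-\eta_0)+\sum_j2\deg(j)\ell_j=2N\cdot\one .
$$

Take $A:=25Nk$ packets. We may change their sum by $\pm\ell_j$ by adding or
deleting a copy of $L(j)$. We may change it by $\pm\ell_*$, where
$\ell_*:=(\eta_h+\eta_1)/2$, by replacing a copy of $Q(h,1,2N-2)$ with
$Q(h,1,2N-2\pm1)$. Here we use $k\ge2N$. Now
$\delta_j=\ell_*-\ell_h-\ell_1+\ell_j$. Hence, for any integers $b_j$ with
$\sum|b_j|\le A$, we can reach the sum
$$
2NA\cdot\one+\sum_{j=1}^hb_j\delta_j
$$
by using each kind of change at most $A$ times.

Our list consists of the packets modified in this way, with the $b_j$ specified
below, and of six copies of $Q(j+1,j,k-1)$ for each $1\le j<h$. The latter
admit all the sums $z+\sum s_jv_j$ with $|s_j|\le3$, where $z\ge0$ is the sum
of the midpoints of their segments. We have $|z|=6(h-1)k$. Whatever the $b_j$
are,
$$
d=N+6M(h-1)k+2NM^2A ,
$$
so $5N\le d\le50M^4k$. If $h=N-1$, at least $7A$ copies of $L(h)$ remain. They
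give at least $7AM\ge4Mk$ points of $X$ on the line $x_0=\dots=x_{N-2}=0$.

The vector $z':=z+r/M$ is non-negative, with $|z'|\le6Nk$. Write
$$
z'-\frac{|z'|}M\one=\sum_{j=1}^h\xi_j\delta_j+\xi\omega .
$$
Then $\sum|\xi_j|\le4|z'|\le24Nk$. If $h=N-1$, then $z_{N-1}=z_N$, so
$|\xi|\le1/2$. Put $T_{h+1}:=0$. For $j=h,\dots,1$, choose the integer $b_j$ so
that
$$
T_j:=kT_{j+1}+\xi_j+b_j\ \in\ [-1,0).
$$
Then $|\xi_j+b_j|\le k$, so $\sum|b_j|\le A$, as required. Furthermore,
$$
\sum_{j=1}^h(\xi_j+b_j)\delta_j
\ =\ T_1\delta_1-\sum_{j=1}^{h-1}T_{j+1}v_j
\ =\ -\tau\delta_h+\sum_{j=1}^{h-1}\bigl(k^{-j}T_1-T_{j+1}\bigr)v_j ,
$$
where $\tau:=-k^{1-h}T_1$ satisfies $0<\tau\le k^{1-h}$.

The coefficients of the $v_j$ in the last expression have absolute value at
most $1$, and we can vary each of them by $\pm3$. If $h=N-1$, the copies of
$L(h)$ let us vary the coefficient of $\omega$ by $\pm3/2$. Thus \eqref{Face}
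holds for all points of the box
\begin{equation}
\label{Box}
\beta+M\Bigl(-\tau\delta_h+\sum_{j=1}^{h-1}s_jv_j+s\omega\Bigr),
\qquad|s_j|,|s|\le1 .
\end{equation}
Evaluating $\la$ at its centre, we find
$$
\mu_\infty(\la)=\langle\la,\beta\rangle-c(\la)=\frac{M\tau k^{h-1}}2\le\frac M2 .
$$

\subsubsection*{Step 4: Stability for the diagonal torus}
Let $w_l=1$ for $l<h$ and $w_l=0$ for $l\ge h$. Choose $y\in\Delta$ with
$\langle w,y\rangle=c(w)$, so that $y_h+\dots+y_N=d-c(w)$. If $h=N-1$, the only
common zero of $x_{N-1}$ and $x_N$ is $t=0$, and Proposition~\ref{Area} gives
$c(w)=(N-1)/2$. If $h=N$, it gives $c(w)\le d/2$. Write
$$
y-\beta=\sum_{j=1}^h\theta_j\delta_j+\theta\omega .
$$
Then $|\theta_j|\le2d$ and $|\theta|\le d/2$. As $M\ge5$ and $d\ge5N$, we have
in both cases
$$
\theta_h=2\Bigl(d-c(w)-\frac{(M-h)d}M\Bigr)\ \ge\ \frac{3d}5 .
$$

Now pass to the basis $v_j,\delta_h,\omega$ by means of \eqref{Change}. Since
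$k\ge8$, the coefficients of the $v_j$ in $y-\beta$ are at most $2d/7$ in
absolute value. The coefficient of $\delta_h$ is at least $3d/5-2d/7>d/4$.
Therefore the ray from $y$ through $\beta$ meets the affine span of the box
\eqref{Box} beyond $\beta$, at a point with $|s_j|,|s|\le2\tau<1$. So $\beta$
is an interior point of the pyramid with this box as base and $y$ as apex.
The pyramid lies in $\Delta$. By Remark~\ref{Polytope}, the Chow form of $X$ is
stable for the diagonal torus $T\subset\SL_{N+1}$.

\subsubsection*{Step 5: Chow stability}
Let $\zeta$ be a primitive $M$th root of unity. The substitution
$t\mapsto\zeta t$ shows that $X$ is invariant under
$\operatorname{diag}(1,\zeta,\dots,\zeta^N)$. A scalar multiple of this matrix
generates a finite subgroup of $\SL_{N+1}$ whose centralizer is $T$. This
subgroup fixes some power $v$ of the Chow form. By Step~4, the orbit $T\cdot v$
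is closed. By Theorem~\ref{Luna}, so is $\SL_{N+1}\cdot v$.

It remains to see that the stabilizer is finite. Modulo scalars, it acts
faithfully on $X$, because $X$ is irreducible and spans $\P^N$. So it acts
faithfully on the normalization $\P^1$, where it permutes the finitely many
ramification points of the linear series $\langle x_0,\dots,x_N\rangle$. At the
special points belonging to $Q(2,1,k-1)$, the section $x_0$ vanishes to order
$k>N$. Hence there are at least three ramification points, and the stabilizer
is finite. Thus $X$ is Chow stable.\qed

\end{document}
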